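\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\nod}{\mathrm{nod}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dual}[2]{\langle #1, #2 \rangle}
\newcommand{\scal}[2]{( #1 \,\vert\, #2 )}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\dif}{\,\mathrm{d}}

\title[Nodal solutions by convexity]{Odd and nodal solutions for the
Choquard equation by convexity}
\author{Claude}
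\date{Autonomous unpublished manuscript}

\keywords{Choquard equation; Nehari nodal set; inverse iteration}
\subjclass[2020]{35J91 (35J20)}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ghimenti and Van Schaftingen on least
action odd and nodal solutions of the Choquard equation
\[
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^{p-2} u ,
\]
in their full range of parameters. Approximate solutions come from one step of
inverse iteration and the intermediate value theorem, and the strict inequality
between levels comes from cutting a groundstate at a small height. The proof
uses no minimax or deformation theorem, no degree theory and no decay
asymptotics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns sign-changing solutions of the Choquard equation
\begin{equation}
\label{eqC}
\tag{$\mathcal{C}$}
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^{p-2} u
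 \quad \text{in \(\R^N\)}.
\end{equation}
Here \(N \ge 1\), \(p > 1\), and \(I_\alpha (x) = A_\alpha \abs{x}^{\alpha - N}\)
is the Riesz potential of order \(\alpha \in (0, N)\), with its usual constant
\(A_\alpha > 0\). The case \(N = 3\), \(\alpha = p = 2\) goes back to models of
Pekar and of Choquard \cite{Pekar, Lieb}. We assume throughout that
\begin{equation}
\label{eqRange}
 \frac{N-2}{N+\alpha} < \frac{1}{p} < \frac{N}{N+\alpha},
\end{equation}
which says that \(q = \frac{2Np}{N+\alpha}\) satisfies
\(\frac12 - \frac1N < \frac1q < \frac12\).

We write \(\scal{u}{v} = \int_{\R^N} \nabla u \cdot \nabla v + uv\) and
\(\norm{u}\) for the scalar product and the norm of \(H^1(\R^N)\), and
\(\norm{u}_q\) for the norm of \(L^q(\R^N)\). The symmetric form
\[
 \cB(f, g) = \int_{\R^N} (I_\alpha \ast f)\, g
\]
is bounded on \(L^{q/p}(\R^N)\) by the Hardy--Littlewood--Sobolev inequality
\cite[theorem 4.3]{LL}, so that
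\begin{equation}
\label{eqHLS}
 \cB\bigl(\abs{u}^p, \abs{v}^p\bigr) \le C \norm{u}_q^p \norm{v}_q^p
 \le C' \norm{u}^p \norm{v}^p .
\end{equation}
It satisfies \(\cB(f, f) \ge 0\), because
\(I_\alpha = I_{\alpha/2} \ast I_{\alpha/2}\). Weak solutions of \eqref{eqC} are
the critical points of the action \(\cA \in C^1(H^1(\R^N))\),
\[
 \cA(u) = \frac12 \norm{u}^2 - \frac{1}{2p} \cD(u),
 \qquad \cD(u) = \cB\bigl(\abs{u}^p, \abs{u}^p\bigr).
\]

Let \(u^+ = \max(u, 0)\), \(u^- = \min(u, 0)\) and
\(\sigma(x', x_N) = (x', -x_N)\). A function \(u\) is called \emph{odd} when
\(u \circ \sigma = -u\). The three Nehari sets
\begin{align*}
 \cN_0 &= \bigl\{ u \in H^1(\R^N) \setminus \{0\} : \dual{\cA'(u)}{u} = 0 \bigr\},\\
 \cN_\odd &= \bigl\{ u \in \cN_0 : u \text{ is odd} \bigr\},\\
 \cN_\nod &= \bigl\{ u \in H^1(\R^N) : u^\pm \ne 0 \text{ and }
   \dual{\cA'(u)}{u^\pm} = 0 \text{ for both signs} \bigr\}
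\end{align*}
contain respectively all the nontrivial, the nontrivial odd and the
sign-changing solutions. The infima of \(\cA\) over them are denoted by \(c_0\),
\(c_\odd\) and \(c_\nod\). A solution in \(\cN_0\) with action \(c_0\) is a
\emph{groundstate}.

We give new proofs of the following results of Ghimenti and Van Schaftingen
\cite[theorems 1--3]{GVS}. The first two are the main results of their paper.

\begin{theorem}
\label{thmOdd}
Under the assumption \eqref{eqRange}, the infimum \(c_\odd\) is attained. Each
minimizer belongs to \(C^2(\R^N)\), solves \eqref{eqC}, has a strict constant
sign on each of the half-spaces \(\R^N_\pm = \{\pm x_N > 0\}\), and is axially
symmetric about a line parallel to the \(x_N\)--axis.
\end{theorem}

\begin{theorem}
\label{thmNod}
If \eqref{eqRange} holds and \(p > 2\), then \eqref{eqC} has a sign-changing
solution \(u \in H^1(\R^N) \cap C^2(\R^N)\) with \(\cA(u) = c_\nod\).
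\end{theorem}

\begin{theorem}
\label{thmDeg}
If \eqref{eqRange} holds and \(p < 2\), then \(c_\nod = c_0\) and \(\cA\) has no
minimizer on \(\cN_\nod\).
\end{theorem}

In \cite{GVS}, theorem~\ref{thmNod} is reached through a two-dimensional minimax
problem, a degree computation, a minimax theorem with location, a uniform
continuity estimate and a bilinear concentration inequality. The odd case has its
own compactness argument. Both cases need the inequality \(c_\odd < 2c_0\), which
is derived from the sharp asymptotics of groundstates. Among later works, the
extension of theorem~\ref{thmNod} to \(p = 2\) builds on these results
\cite{GMVS}; we do not treat that extension. Direct minimization on \(\cN_\nod\)
has been carried out when a confining potential makes the embeddings compact
\cite{Ye, VSX}. For general nonlinearities that are at least quadratic at the
origin, Xia obtains odd solutions from a mountain pass and exponential decay, and
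then minimizes over sign-changing solutions rather than over the larger set
\(\cN_\nod\) \cite{Xia}.

\bigbreak

Our proof works with the map
\[
 Tu = (-\Delta + 1)^{-1} \bigl( (I_\alpha \ast \abs{u}^p) \abs{u}^{p-2} u \bigr),
\]
whose fixed points are the solutions. It has three steps.

First, \(\cD\) is convex, so \(T\) lowers the action by at least
\(\frac12 \norm{Tu - u}^2\). Since \(T\) preserves signs, it sends the segment
from \(u^+\) to \(u^-\) to a path from a nonnegative to a nonpositive function,
and this path meets \(\cN_\nod\) up to a dilation of the values. This produces
approximate solutions that lie exactly on \(\cN_\nod\)
(proposition~\ref{propNodDescent}). Second, below the level \(2c_0\) such a
sequence cannot concentrate at two distant places; one statement covers both the
odd and the nodal problem (proposition~\ref{propCompact}). Third, if a
groundstate \(U\) is replaced by \((U - \varepsilon)^+\) with support in a ball of
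radius \(R\), the loss is \(O(R^{-N})\), while two adjacent copies gain a term of
order \(R^{\alpha - N}\) (proposition~\ref{propStrict}).

Several ingredients are borrowed. The decrease of the action under \(T\) is the
basic estimate of the concave--convex procedure \cite{YR}, and maps like \(T\) are
a standard tool for sign-changing solutions \cite{BLW}. The closest precedent that
we know for the first step is the algorithm of Bobkov and Galimov for higher
eigenvalues of the \(p\)--Laplacian, which balances the positive and negative
parts of each inverse iterate \cite{BG}. The second step is an instance of
concentration-compactness \cite{Lions}. From \cite{GVS} we keep the threshold
\(2c_0\), the idea of testing with two opposite bumps, the maximality property
\eqref{eqFibre}, the quotients \(\xi_\pm\) (which originate in \cite{CSS}) and the
argument for the sign. All of these are proved below, and no statement of
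\cite{GVS} is used.

The only facts about \eqref{eqC} that we quote are the following, which hold under
\eqref{eqRange} and are also used in \cite{GVS}.
\begin{itemize}
\item[(R)] Every weak solution in \(H^1(\R^N)\) belongs to
\(L^1(\R^N) \cap C^2(\R^N)\) \cite[proposition 4.1]{MVS}.
\item[(G)] Groundstates exist. Up to a translation and a change of sign, each of
them is positive, radial and radially nonincreasing
\cite[theorems 1 and 3]{MVS}.
\end{itemize}

\section{Least action odd solution}

\subsection{Descent principle}

Put \(\kappa = \frac12 - \frac1{2p}\), so that \(\cA(u) = \kappa \norm{u}^2\) on
\(\cN_0\). For \(u \ne 0\), the ray \(\{tu : t > 0\}\) meets \(\cN_0\) exactly
once, at the point where \(\cA\) is maximal on the ray, and
\begin{equation}
\label{eqRay}
 \max_{t > 0} \cA(tu)
 = \kappa \biggl( \frac{\norm{u}^{2p}}{\cD(u)} \biggr)^{\frac{1}{p-1}} .
\end{equation}

The map \(T : H^1(\R^N) \to H^1(\R^N)\) is characterized by
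\[
 \scal{Tu}{\varphi} = \cB\bigl(\abs{u}^p, \abs{u}^{p-2} u \varphi\bigr)
 = \scal{u}{\varphi} - \dual{\cA'(u)}{\varphi}
 \qquad \text{for all \(\varphi \in H^1(\R^N)\)}.
\]
It is therefore continuous, it commutes with translations, it maps odd functions
to odd functions, and \(T(tu) = \abs{t}^{2p-2} t\, Tu\) for \(t \in \R\). Taking
\(\varphi = u\) shows that \(Tu \ne 0\) when \(u \ne 0\). Taking
\(\varphi = (Tu)^-\) shows that \(Tu \ge 0\) when \(u \ge 0\).

\begin{lemma}[Convexity]
\label{lemConvex}
For all \(u, v \in H^1(\R^N)\),
\begin{equation}
\label{eqConvex}
 \cD(v) - \cD(u) \ge 2 \cB\bigl(\abs{u}^p, \abs{v}^p - \abs{u}^p\bigr)
 \ge 2p \scal{Tu}{v - u}
\end{equation}
and
\begin{equation}
\label{eqDescent}
 \cA(Tu) \le \cA(u) - \tfrac12 \norm{Tu - u}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eqConvex} is \(\cB(f, f) \ge 0\) for
\(f = \abs{v}^p - \abs{u}^p\). The second follows from
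\(\abs{v}^p - \abs{u}^p \ge p \abs{u}^{p-2} u (v - u)\) and
\(I_\alpha \ast \abs{u}^p \ge 0\). With \(v = Tu\) we get
\[
 \cA(Tu) - \cA(u) \le \tfrac12 \norm{Tu}^2 - \tfrac12 \norm{u}^2 - \scal{Tu}{Tu - u}
 = -\tfrac12 \norm{Tu - u}^2 . \qedhere
\]
\end{proof}

\begin{proposition}[Descent on the odd Nehari set]
\label{propOddDescent}
For each \(w \in \cN_\odd\) there is a positive multiple \(v\) of \(w\) such that
\[
 Tv \in \cN_\odd \qquad \text{and} \qquad
 \cA(Tv) + \tfrac12 \norm{Tv - v}^2 \le \cA(w).
\]
Every minimizer of \(\cA\) on \(\cN_\odd\) solves \eqref{eqC}. Both assertions
remain true with \(\cN_0\) in place of \(\cN_\odd\).
\end{proposition}

\begin{proof}
Choose \(t > 0\) so that \(T(tw) = t^{2p-1} Tw\) lies on \(\cN_0\), and set
\(v = tw\). If \(w\) is odd, so is \(Tv\). The inequality follows from
\eqref{eqDescent} and \(\cA(v) \le \cA(w)\). If \(w\) is a minimizer, it forces
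\(Tv = v\). Then \(v \in \cN_0\), so \(t = 1\) and \(Tw = w\).
\end{proof}

\subsection{Compactness}

The next proposition serves for both theorem~\ref{thmOdd} and
theorem~\ref{thmNod}.

\begin{proposition}[Compactness below \(2c_0\)]
\label{propCompact}
Let \((v_n)_{n \in \N}\) be a sequence in \(H^1(\R^N)\) such that the functions
\(u_n = Tv_n\) belong to \(\cN_0\) and satisfy
\[
 \cA(u_n) \to c < 2c_0, \qquad \norm{u_n - v_n} \to 0, \qquad
 \liminf_{n \to \infty} \norm{u_n^\pm}_q > 0 \quad \text{for both signs}.
\]
Then \eqref{eqC} has a sign-changing solution \(u \in H^1(\R^N)\) with
\(\cA(u) \le c\). If every \(u_n\) is odd, then \(u\) can be taken odd.
\end{proposition}

\begin{proof}
The sequence \((u_n)_{n \in \N}\) is bounded, since \(\kappa \norm{u_n}^2 \to c\).
We pass to subsequences without relabelling.

\begin{claim}
\label{claimLimit}
Every weak limit \(z\) of translates \(u_n(\cdot + a_n)\) solves \eqref{eqC}.
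\end{claim}

\begin{proof}[Proof of the claim]
The functions \(z_n = v_n(\cdot + a_n)\) converge to \(z\) weakly in
\(H^1(\R^N)\), hence in \(L^q_{\mathrm{loc}}(\R^N)\) by Rellich's theorem. In the
space \(L^{q/p}(\R^N)\) we thus have \(\abs{z_n}^p \weakto \abs{z}^p\) weakly and,
for \(\varphi \in C^\infty_c(\R^N)\),
\(\abs{z_n}^{p-2} z_n \varphi \to \abs{z}^{p-2} z \varphi\) strongly. As \(\cB\)
is bounded on that space, \(\scal{Tz_n}{\varphi} \to \scal{Tz}{\varphi}\). But
\(Tz_n = u_n(\cdot + a_n) \weakto z\), so \(Tz = z\).
\end{proof}

We apply to \(w = u_n^\pm\) the inequality of Lions
\cite[lemma I.1]{Lions}, in the form \cite[lemma 2.3]{MVS}:
\[
 \norm{w}_q^q \le C \norm{w}^2
 \sup_{a \in \R^N} \Bigl( \int_{B_1(a)} \abs{w}^q \Bigr)^{1 - \frac2q}
 \qquad \text{for \(w \in H^1(\R^N)\)}.
\]
It gives \(\delta > 0\) and points \(a_n^\pm \in \R^N\) such that
\begin{equation}
\label{eqCentres}
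 \int_{B_1(a_n^+)} \abs{u_n^+}^q \ge \delta \qquad \text{and} \qquad
 \int_{B_1(a_n^-)} \abs{u_n^-}^q \ge \delta .
\end{equation}
When the \(u_n\) are odd, we choose \(a_n^- = \sigma(a_n^+)\).

\begin{claim}
\label{claimBounded}
The sequence \((a_n^+ - a_n^-)_{n \in \N}\) is bounded.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise we may assume that \(\abs{a_n^+ - a_n^-} \to \infty\) and that
\(u_n(\cdot + a_n^\pm) \weakto z_\pm\). By \eqref{eqCentres} and Rellich's theorem
\(z_\pm \ne 0\), so \(z_\pm \in \cN_0\) by claim~\ref{claimLimit}. For each
\(R > 0\) the balls \(B_R(a_n^+)\) and \(B_R(a_n^-)\) are eventually disjoint, and
weak lower semicontinuity gives
\[
 c = \lim_{n \to \infty} \kappa \norm{u_n}^2
 \ge \kappa \sum_\pm \int_{B_R} \abs{\nabla z_\pm}^2 + \abs{z_\pm}^2 .
\]
Letting \(R \to \infty\), we obtain \(c \ge \cA(z_+) + \cA(z_-) \ge 2c_0\), a
contradiction.
\end{proof}

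Let \(a_n = \frac12 (a_n^+ + a_n^-)\), and let \(u\) be a weak limit of
\(u_n(\cdot + a_n)\). It is a solution by claim~\ref{claimLimit}. By
claim~\ref{claimBounded}, \eqref{eqCentres} and Rellich's theorem,
\(u^+ \ne 0\) and \(u^- \ne 0\). Moreover \(\cA(u) = \kappa \norm{u}^2 \le c\). In
the odd case \(\sigma(a_n) = a_n\), so the translates and their limit are odd.
\end{proof}

\subsection{Strict inequality}

\begin{proposition}
\label{propStrict}
One has \(c_\odd < 2c_0\).
\end{proposition}

\begin{proof}
Let \(U\) be a positive, radially nonincreasing groundstate, given by (G). It is
integrable by (R). The positive function
\(f = (I_\alpha \ast U^p) U^{p-1} = -\Delta U + U\) is then integrable too.
Indeed, if \(\eta \in C^\infty_c(\R^N; [0, 1])\), \(\eta(0) = 1\) and
\(\eta_k = \eta(\cdot/k)\), then by Fatou's lemma
\[
 \int_{\R^N} f \le \liminf_{k \to \infty} \int_{\R^N} f \eta_k
 = \liminf_{k \to \infty} \int_{\R^N} U (\eta_k - \Delta \eta_k) = \int_{\R^N} U .
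\]

Let \(\varepsilon_R\) be the value of \(U\) on \(\partial B_R\), and set
\(w_R = (U - \varepsilon_R)^+\). By monotonicity, \(w_R\) vanishes outside \(B_R\)
and \(\varepsilon_R \abs{B_R} \le \int_{\R^N} U\). Since
\(0 \le U - w_R \le \varepsilon_R\), the inequality \eqref{eqConvex} gives
\(\cD(w_R) \ge \cD(U) - 2p\, \varepsilon_R \int_{\R^N} f\). Hence
\begin{equation}
\label{eqTruncation}
 \norm{w_R} \le \norm{U} \qquad \text{and} \qquad \cD(w_R) \ge \cD(U) - C R^{-N}.
\end{equation}

The function \(u_R = w_R(\cdot - Re_N) - w_R(\cdot + Re_N)\) is odd. Its two terms
live in disjoint balls, whose points are at most \(4R\) apart. Therefore
\(\norm{u_R}^2 \le 2 \norm{U}^2\) and
\[
 \cD(u_R) \ge 2 \cD(U) - \frac{2C}{R^N}
 + \frac{2 A_\alpha}{(4R)^{N - \alpha}} \Bigl( \int_{\R^N} w_R^p \Bigr)^2 .
\]
The last integral is nondecreasing in \(R\) and positive for large \(R\). As
\(\alpha > 0\), we have \(\cD(u_R) > 2 \cD(U)\) for large \(R\), and then by
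\eqref{eqRay}
\[
 c_\odd \le \max_{t > 0} \cA(t u_R)
 < \kappa \biggl( \frac{2^p \norm{U}^{2p}}{2 \cD(U)} \biggr)^{\frac{1}{p-1}}
 = 2c_0 . \qedhere
\]
\end{proof}

\subsection{Existence of a least action odd solution}

\begin{proposition}
\label{propOddExistence}
The infimum \(c_\odd\) is attained.
\end{proposition}

\begin{proof}
Proposition~\ref{propOddDescent}, applied to each term of a minimizing sequence,
gives functions \(v_n\) such that \(u_n = Tv_n \in \cN_\odd\) and
\[
 \cA(u_n) + \tfrac12 \norm{u_n - v_n}^2 \le c_\odd + o(1).
\]
Since \(\cA(u_n) \ge c_\odd\), we have \(\cA(u_n) \to c_\odd\) and
\(\norm{u_n - v_n} \to 0\). By the Sobolev inequality and \eqref{eqHLS},
\[
 \norm{u_n}_q^2 \le C \norm{u_n}^2 = C \cD(u_n) \le C' \norm{u_n}_q^{2p},
\]
so \(\norm{u_n^\pm}_q = 2^{-1/q} \norm{u_n}_q\) stays away from \(0\).
Propositions~\ref{propCompact} and \ref{propStrict} give a nontrivial odd solution
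\(u\) with \(\cA(u) \le c_\odd\). It belongs to \(\cN_\odd\), so it is a
minimizer.
\end{proof}

\subsection{Sign and symmetry}

As in Lieb's treatment of groundstates \cite{Lieb}, the symmetry will come from
rearrangement. Let \(N \ge 2\), and let \(g^*\) denote the symmetric decreasing
rearrangement of a function \(g \ge 0\) on \(\R^{N-1}\). We use two classical
facts.
\begin{itemize}
\item[(S1)] If \(0 \le f \in H^1(\R^N)\) and \(f^\star(\cdot, s) = f(\cdot, s)^*\)
for \(s \in \R\), then \(f^\star \in H^1(\R^N)\) and
\(\norm{f^\star} \le \norm{f}\) \cite[theorem 8.2]{BS}.
\item[(S2)] Let \(k\) be a radial function on \(\R^{N-1}\) that decreases strictly
to \(0\), and let \(g, h \ge 0\) have superlevel sets of finite measure at all
positive heights. Then \(\int (k \ast g) h \le \int (k \ast g^*) h^*\). If the two
sides are equal, finite and nonzero, then \(g = g^*(\cdot - b)\) and
\(h = h^*(\cdot - b)\) almost everywhere, for one and the same
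\(b \in \R^{N-1}\) \cite[theorems 3.7 and 3.9]{LL}.
\end{itemize}

\begin{proposition}
\label{propSymmetry}
Every minimizer \(u\) of \(\cA\) on \(\cN_\odd\) is a \(C^2\) solution of
\eqref{eqC}, has a strict constant sign on \(\R^N_+\), and is axially symmetric
about a line parallel to the \(x_N\)--axis.
\end{proposition}

\begin{proof}
The first assertion follows from proposition~\ref{propOddDescent} and (R). Since
\(u\) is odd, \(f = \abs{u} \chi_{\R^N_+}\) belongs to \(H^1(\R^N)\). The odd
function \(\bar{u} = f - f \circ \sigma\) has the same norm and the same modulus as
\(u\). It is thus another minimizer, hence a \(C^2\) solution, and
\(-\Delta \bar{u} + \bar{u} \ge 0\) in \(\R^N_+\). By the strong maximum
principle, \(\abs{u} = \bar{u} > 0\) in \(\R^N_+\), so the continuous function
\(u\) has a constant sign there.

For the symmetry we may assume \(N \ge 2\). Let
\(u^\star = f^\star - f^\star \circ \sigma\). This function is odd, and
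\(\norm{u^\star} \le \norm{u}\) by (S1). The minimality of \(u\) and \eqref{eqRay}
therefore give \(\cD(u^\star) \le \cD(u)\). On the other hand, with
\(g_s = \abs{u(\cdot, s)}^p\) and \(k_r = I_\alpha(\cdot, r)\), (S2) gives
\begin{align*}
 \cD(u) &= \int_{\R^2} \Bigl( \int_{\R^{N-1}} (k_{s-t} \ast g_s)\, g_t \Bigr)
   \dif s \dif t\\
 &\le \int_{\R^2} \Bigl( \int_{\R^{N-1}} (k_{s-t} \ast g_s^*)\, g_t^* \Bigr)
   \dif s \dif t = \cD(u^\star).
\end{align*}
The inner integrals are thus finite and equal for almost every \((s, t)\), and they
are positive by the first part of the proof. By (S2), for almost every \((s, t)\)
the functions \(g_s\) and \(g_t\) are symmetric decreasing about a common point.
Fix \(s \ne 0\) for which this holds for almost every \(t\). The function \(g_s\)
has only one centre \(b\), since otherwise it would be periodic. So almost every
\(g_t\) is radial about \(b\). By continuity and the sign property, \(u\) is
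axially symmetric about \(\{b\} \times \R\).
\end{proof}

Theorem~\ref{thmOdd} is the combination of propositions~\ref{propOddExistence}
and \ref{propSymmetry}.

\section{Least action nodal solution}

\subsection{Descent principle}

For \(w \in H^1(\R^N)\) we set
\[
 \xi_\pm(w) = \frac{\cB\bigl(\abs{w}^p, \abs{w^\pm}^p\bigr)}{\norm{w^\pm}^2}
 \quad \text{if \(w^\pm \ne 0\)}, \qquad
 \xi_\pm(w) = 0 \quad \text{if \(w^\pm = 0\)}.
\]
Then \(\cN_\nod = \{\xi_+ = \xi_- = 1\} \subset \cN_0\), and
\(\xi_\pm(tw) = t^{2p-2} \xi_\pm(w)\) for \(t > 0\). If \(w \ne 0\), at least one
of the numbers \(\xi_\pm(w)\) is positive. Consequently,
\begin{equation}
\label{eqBalance}
 w \ne 0 \text{ and } \xi_+(w) = \xi_-(w)
 \quad \Longrightarrow \quad tw \in \cN_\nod \text{ for some \(t > 0\)}.
\end{equation}
The nodal constraint thus reduces to a single scalar equation. Odd functions
satisfy this equation by symmetry, so \(\cN_\odd \subset \cN_\nod\), and
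proposition~\ref{propStrict} yields
\begin{equation}
\label{eqLevels}
 c_0 \le c_\nod \le c_\odd < 2c_0 .
\end{equation}

\begin{proposition}[Descent on the Nehari nodal set]
\label{propNodDescent}
If \(p > 2\), then for each \(w \in \cN_\nod\) there is \(v \in H^1(\R^N)\) such
that
\[
 Tv \in \cN_\nod \qquad \text{and} \qquad
 \cA(Tv) + \tfrac12 \norm{Tv - v}^2 \le \cA(w).
\]
\end{proposition}

\begin{proof}
The maps \(z \mapsto z^\pm\) are continuous on \(H^1(\R^N)\), and
\(0 \le \xi_\pm(z) \le C \norm{z}^p \norm{z^\pm}^{p-2}\) by \eqref{eqHLS}. Since
\(p > 2\), the functions \(\xi_\pm\) are continuous on the whole of \(H^1(\R^N)\).

Consider the continuous path of nonzero functions
\[
 \gamma(\theta) = T\bigl( (1 - \theta) w^+ + \theta w^- \bigr),
 \qquad \theta \in [0, 1].
\]
As \(\gamma(0) \ge 0\) and \(\gamma(1) \le 0\), the function
\((\xi_+ - \xi_-) \circ \gamma\) is positive at \(0\) and negative at \(1\). It
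vanishes somewhere in between. By \eqref{eqBalance} and the homogeneity of \(T\),
there are \(t_+, t_- > 0\) such that \(v = t_+ w^+ + t_- w^-\) satisfies
\(Tv \in \cN_\nod\).

Since \(\cB(\abs{w}^p, \abs{w^\pm}^p) = \norm{w^\pm}^2\), the first inequality in
\eqref{eqConvex} gives
\begin{equation}
\label{eqFibre}
 \cA(v) - \cA(w) \le \sum_\pm
 \Bigl( \frac{t_\pm^2 - 1}{2} - \frac{t_\pm^p - 1}{p} \Bigr) \norm{w^\pm}^2 \le 0,
\end{equation}
because \(t^2/2 - t^p/p\) is maximal on \((0, \infty)\) at \(t = 1\). It remains to
apply \eqref{eqDescent} to \(v\).
\end{proof}

\subsection{Existence of a least action nodal solution}

\begin{proof}[Proof of theorem~\ref{thmNod}]
Proposition~\ref{propNodDescent}, applied to each term of a minimizing sequence,
gives functions \(v_n\) such that \(u_n = Tv_n \in \cN_\nod\),
\(\cA(u_n) \to c_\nod\) and \(\norm{u_n - v_n} \to 0\). The sequence
\((u_n)_{n \in \N}\) is bounded, so by the Sobolev inequality and \eqref{eqHLS},
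\[
 \norm{u_n^\pm}_q^2 \le C \norm{u_n^\pm}^2
 = C \cB\bigl(\abs{u_n}^p, \abs{u_n^\pm}^p\bigr) \le C' \norm{u_n^\pm}_q^p .
\]
As \(p > 2\) and \(u_n^\pm \ne 0\), the norms \(\norm{u_n^\pm}_q\) stay away from
\(0\). By \eqref{eqLevels}, proposition~\ref{propCompact} applies and gives a
sign-changing solution \(u\) with \(\cA(u) \le c_\nod\). Such a solution lies in
\(\cN_\nod\), so \(\cA(u) = c_\nod\). It is of class \(C^2\) by (R).
\end{proof}

\subsection{Degeneracy in the subquadratic case}

Theorem~\ref{thmDeg}, which is not needed above, also follows from
\eqref{eqBalance} and the intermediate value theorem.

\begin{proof}[Proof of theorem~\ref{thmDeg}]
Let \(w = w_R\) be the truncated groundstate of \eqref{eqTruncation}, with \(R\)
large enough that \(w \ne 0\). For \(\abs{a} > 2R\) and \(\tau > 0\), set
\(u_\tau = w - \tau w(\cdot - a)\). Then
\[
 \norm{w}^2 \bigl( \xi_+(u_\tau) - \xi_-(u_\tau) \bigr)
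 = (1 - \tau^{2p-2}) \cD(w) - (\tau^{p-2} - \tau^p)\, \beta(a),
\]
where \(\beta(a) = \cB(w^p, w(\cdot - a)^p)\) is positive and tends to \(0\) as
\(\abs{a} \to \infty\). Given \(\delta \in (0, 1)\), we fix \(a\) so that the
right-hand side is positive at \(\tau = \delta\). Since \(p < 2\), it tends to
\(-\infty\) as \(\tau \to 0\), so it vanishes at some \(\tau \in (0, \delta)\). For
this \(\tau\), a positive multiple of \(u_\tau\) lies in \(\cN_\nod\) by
\eqref{eqBalance}. As \(\norm{u_\tau}^2 \le (1 + \delta^2) \norm{U}^2\) and
\(\cD(u_\tau) \ge \cD(w_R)\), formula \eqref{eqRay} gives
\[
 c_\nod \le \kappa
 \biggl( \frac{(1 + \delta^2)^p \norm{U}^{2p}}{\cD(w_R)} \biggr)^{\frac{1}{p-1}} .
\]
We let \(\delta \to 0\) and \(R \to \infty\). By \eqref{eqTruncation} and
\eqref{eqLevels}, \(c_\nod = c_0\).

A minimizer on \(\cN_\nod\) would now also be a minimizer on \(\cN_0\), hence a
groundstate by proposition~\ref{propOddDescent}. By (G) it could not change sign,
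which is absurd.
\end{proof}

\end{document}
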